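\documentclass{amsart}

\usepackage{amssymb, amsfonts, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:conj}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Prim}{Prim}

\title[$A_\infty$ Coalgebra Relations for Twisted Tensor Products]{A Short Proof of the $A_\infty$ Coalgebra Relations for Twisted Tensor Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_*$ be a $C_\infty$ coalgebra, $H_*$ a dg bialgebra, and $\tau$ a twisting cochain between them with primitive values. A theorem of Miller puts a twisted $A_\infty$ coalgebra structure on $C_*\otimes H_*$. We prove all of its relations at once, with signs, by letting the cobar construction of $C_*$ act on the tensor algebra of $(C_*\otimes H_*)[-1]$. A six dimensional example shows that the original formulas for the structure maps need a correction. We prove the theorem for the corrected maps, under the original hypotheses. The version for the conjugation action follows.
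\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{B}, Brown recovers the homology of a principal bundle from a dg coalgebra $C_*$ of chains on the base, a dg algebra $H_*$ of chains on the group, and a twisting cochain $\tau:C_*\rightarrow H_*$. His model is $C_*\otimes H_*$ with a twisted differential $\partial_\tau$. When $C_*$ is cocommutative, $H_*$ is a bialgebra and $\tau$ takes primitive values, this complex is a dg coalgebra, as Quillen observed in \cite[Appendix B]{Q}. Miller \cite{M} replaces $C_*$ by a $C_\infty$ coalgebra, which allows the homology of the base to be used in place of its chains.

Section \ref{section:construction} contains a short proof of his main result, \cite[Theorem 3.9]{M}, in the following form.

\begin{introA}
Suppose $\tau$ is a twisting cochain from a $C_\infty$ coalgebra $C_*$ to a dg bialgebra $H_*$, with values in $\Prim(H_*)$. Then $C_*\otimes H_*$ is an $A_\infty$ coalgebra under the maps $\partial_\tau, c_2^\tau, c_3^\tau,\dots$ of Definition \ref{defn:maps}.
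\end{introA}

The hypotheses are those of \cite{M}, but the maps differ in two ways from the description in \cite[Section 3.3]{M}. First, several values of $\tau$ are multiplied in order, rather than bracketed. This is also how the differential is written in \cite[Section 3.7]{M}, and our $\partial_\tau$ is that differential. Second, the higher maps in \cite{M} apply $\tau$ only to the last tensor factors of a coproduct of $C_*$. Ours have these terms together with terms in which $\tau$ is applied to interior factors. Without either change the statement is false, as we show in Section \ref{subsection:addendum}.

The argument in \cite{M} expands the relations into diagrams, one arity at a time, and regroups the diagrams until the Maurer Cartan equation appears. We do not expand the relations. Put $V=C_*[-1]$, and let $(T(V),d)$ be the cobar construction of $C_*$. Let $v\in V$ act on $T(V\otimes H_*)$ as multiplication by $v\otimes 1$ plus the diagonal action of $\tau(v)$. Acting on the unit gives a linear map $\Phi:T(V)\rightarrow T(V\otimes H_*)$. The twisted maps are the components of a derivation $D$ with $D(v\otimes 1)=\Phi(dv)$. A two line computation gives $D\Phi=\Phi d$, and then $D^2=0$ follows from $d^2=0$.

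The fiber $H_*$ can then be replaced by any module coalgebra. This gives \cite[Theorems 3.10 and 3.17]{M}, with the same corrections.

\begin{introB}
Under the same hypotheses, the maps formed with the bracket action in place of left multiplication make $C_*\otimes H_*$ an $A_\infty$ coalgebra. If $H_*$ is a dg Hopf algebra, so do the maps formed with the conjugation action.
\end{introB}

The $A_\infty$ algebra for cyclic $C_*$ in \cite[Theorem 3.18]{M} is a separate statement, which we do not treat.

The proof adapts some known ideas. Twisting a homotopy algebra by a Maurer Cartan element amounts to a substitution $v\mapsto v+\tau(v)$, which inserts $\tau$ in every position; see Chuang and Lazarev \cite{CL} and Dotsenko, Shadrin and Vallette \cite{DSV}. Berglund and B\"orjeson \cite{BB} twist convolution algebras such as $Hom(C_*,H_*)$ in this way. That structure does not involve the coproduct of $H_*$, and our action is a form of the substitution which does. It was suggested by Lazard elimination in free Lie algebras \cite[Chapter II, \S 2.9]{Bo}. Iterating a multiplication plus a derivation is the recursion for Munthe-Kaas's noncommutative Bell polynomials; see \cite{ELM}. In Lie theoretic terms, $\Phi$ is the lift of a crossed homomorphism to enveloping algebras, as studied by Guo, Li, Sheng and Tang \cite{GLST}. In the dual setting, with an exterior algebra on one generator as the fiber, Naef and Stoll \cite[Proposition A.9]{NS} have recently constructed a twisted $C_\infty$ algebra. No result from the papers in this paragraph is used below.

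\section{Background and Conventions}

We work over $\Q$. Differentials have degree $-1$, elements in formulas are homogeneous, and $[a,b]=ab-(-1)^{|a||b|}ba$. Products in tensor algebras are written by juxtaposition.

\subsection{Homotopy Coalgebras and Twisting Cochains}

Let $C_*$ be a graded vector space and $V=C_*[-1]$ its desuspension. An $A_\infty$ coalgebra structure on $C_*$ is a derivation $d$ of $T(V)$ of degree $-1$ with $d^2=0$, of the form
$$dv=\sum_{n\geq 1}c_n(v), \qquad c_n:V\rightarrow V^{\otimes n}.$$
These sums are finite. Infinite sums, which \cite{M} handles by completion, are covered in Section \ref{subsection:completed}.

The unshuffle coproduct makes $T(V)$ a bialgebra in which $V$ is primitive. The structure $d$ is $C_\infty$ if the reduced unshuffle coproduct kills each $c_n(v)$, that is, if each $c_n(v)$ is primitive. In characteristic zero the primitives of $T(V)$ are exactly the Lie subalgebra $\Lie(V)$ generated by $V$ (see \cite[Appendix B]{Q}). So the $C_\infty$ condition has the familiar form $c_n(V)\subset\Lie(V)$.

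Let $(H_*,\partial)$ be a dg bialgebra, with counit $\epsilon$ and coproduct $\Delta h=\sum h'\otimes h''$. We regard a map $\tau:C_*\rightarrow H_*$ of degree $-1$ as a map $V\rightarrow H_*$ of degree zero, and extend it to an algebra map $\tau:T(V)\rightarrow H_*$. It is a twisting cochain if it satisfies the Maurer Cartan equation, which in this notation is
\begin{equation}\label{eq:MC}
\partial\tau(v)=\tau(dv), \qquad v\in V.
\end{equation}

From now on $C_*$ is a $C_\infty$ coalgebra and $\tau$ is a twisting cochain with $\tau(V)\subset\Prim(H_*)$. A bracket of primitives is primitive, so $\tau(\Lie(V))\subset\Prim(H_*)$.

\subsection{The Diagonal Action}

We identify $(C_*\otimes H_*)[-1]$ with $V\otimes H_*$ and put $\T=T(V\otimes H_*)$. Tensor powers of a module over a bialgebra are again modules, so $H_*$ acts on $\T$ from the right:
\begin{equation}\label{eq:diagonal}
\begin{gathered}
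1\cdot h=\epsilon(h), \qquad (v\otimes g)\cdot h=v\otimes gh,\\
(st)\cdot h=\sum(-1)^{|t||h'|}(s\cdot h')(t\cdot h'').
\end{gathered}
\end{equation}
Write $\bar v=v\otimes 1$, so that $v\otimes h=\bar v\cdot h$. A primitive element $p$ acts as a derivation:
\begin{equation}\label{eq:primitive}
1\cdot p=0, \qquad (st)\cdot p=s(t\cdot p)+(-1)^{|t||p|}(s\cdot p)t.
\end{equation}

\section{Coalgebra Structures on Twisted Tensor Products}\label{section:construction}

\subsection{The Twisted Maps}

Since $T(V)$ is a free algebra, it has a unique right action $*$ on the vector space $\T$ such that
\begin{equation}\label{eq:star}
t*v=t\,\bar v+t\cdot\tau(v), \qquad t\in\T,\ v\in V.
\end{equation}
Define $\Phi:T(V)\rightarrow\T$ by $\Phi(a)=1*a$. Then
$$\Phi(1)=1,\qquad \Phi(v)=\bar v,\qquad \Phi(ab)=\Phi(a)*b.$$

\begin{defn}\label{defn:maps}
Let $D$ be the derivation of $\T$ of degree $-1$ given on generators by
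\begin{equation}\label{eq:D}
D(v\otimes h)=\Phi(dv)\cdot h+(-1)^{|v|}v\otimes\partial h.
\end{equation}
Its components are denoted $c_n^\tau:V\otimes H_*\rightarrow(V\otimes H_*)^{\otimes n}$, and $\partial_\tau=c_1^\tau$.
\end{defn}

The operators (\ref{eq:star}) never lower tensor length and $\Phi(v)=\bar v$, so there is no component with $n=0$.

The maps are easy to write out, although the proof does not require it. To compute $\Phi$ of a word, keep the first letter and read the others from left to right. Each one is either kept, or sent through $\tau$ to act diagonally on the letters kept so far. Then sum over all choices. For instance,
\begin{equation}\label{eq:three}
\begin{split}
\Phi(v_1v_2v_3)={}&\bar v_1\bar v_2\bar v_3+(\bar v_1\bar v_2)\cdot\tau(v_3)\\
&+(v_1\otimes\tau(v_2))\,\bar v_3+v_1\otimes\tau(v_2)\tau(v_3).
\end{split}
\end{equation}
The map $c_n^\tau$ collects the terms in which $n$ letters are kept. Writing $c_N(v)=\sum v_1\cdots v_N$, we get in particular
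\begin{equation}\label{eq:differential}
\partial_\tau(v\otimes h)=(-1)^{|v|}v\otimes\partial h+\sum_{N\geq 1}\sum v_1\otimes\tau(v_2)\cdots\tau(v_N)h.
\end{equation}
If $\tau=0$, the maps are those of the untwisted tensor product. If $c_N=0$ for $N>2$, they are Brown's differential and the tensor product comultiplication, as in Quillen's result.

\subsection{The $A_\infty$ coalgebra $C_*\otimes_\tau H_*$ using left multiplication}

The first lemma is a Leibniz rule for the diagonal action.

\begin{lem}\label{lem:leibniz}
For $t\in\T$ and $h\in H_*$,
$$D(t\cdot h)=Dt\cdot h+(-1)^{|t|}\,t\cdot\partial h.$$
Consequently $D^2(t\cdot h)=(D^2t)\cdot h$.
\end{lem}

\begin{proof}
For $t=1$ the formula says $\epsilon\partial=0$. For $t=v\otimes g$ it follows from (\ref{eq:D}) and the Leibniz rule for $\partial(gh)$. If it holds for $s$ and $t$, then
\begin{align*}
D((st)\cdot h)={}&\sum(-1)^{|t||h'|}\bigl(Ds\cdot h'+(-1)^{|s|}s\cdot\partial h'\bigr)(t\cdot h'')\\
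&+\sum(-1)^{|t||h'|+|s|+|h'|}(s\cdot h')\bigl(Dt\cdot h''+(-1)^{|t|}t\cdot\partial h''\bigr).
\end{align*}
The terms containing $D$ add up to $D(st)\cdot h$. Those containing $\partial$ add up to $(-1)^{|s|+|t|}(st)\cdot\partial h$, because $\partial$ is a coderivation. This proves the formula on all of $\T$. When it is applied twice, the two terms $Dt\cdot\partial h$ have opposite signs, which gives the last claim.
\end{proof}

The second lemma says that (\ref{eq:star}) keeps its shape for Lie elements.

\begin{lem}\label{lem:lie}
For $a\in\Lie(V)$ and $t\in\T$,
$$t*a=t\,\Phi(a)+t\cdot\tau(a).$$
\end{lem}

\begin{proof}
For $a\in V$ this is the definition. Suppose it holds for $a,b\in\Lie(V)$ and all $t$. Then $\Phi(ab)=\Phi(a)\Phi(b)+\Phi(a)\cdot\tau(b)$. Since $\tau(b)$ is primitive, (\ref{eq:primitive}) gives
\begin{align*}
t*(ab)&=\bigl(t\,\Phi(a)+t\cdot\tau(a)\bigr)\Phi(b)+\bigl(t\,\Phi(a)+t\cdot\tau(a)\bigr)\cdot\tau(b)\\
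&=t\,\Phi(ab)+t\cdot\tau(ab)+\bigl\{(t\cdot\tau(a))\Phi(b)+(-1)^{|a||b|}(t\cdot\tau(b))\Phi(a)\bigr\}.
\end{align*}
The expression in braces is graded symmetric in $a$ and $b$, so it cancels in $t*[a,b]$. Hence the formula holds for $[a,b]$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose $\tau$ is a twisting cochain from a $C_\infty$ coalgebra $C_*$ to a dg bialgebra $H_*$, with values in $\Prim(H_*)$. Then $C_*\otimes H_*$ is an $A_\infty$ coalgebra under the maps $\partial_\tau, c_2^\tau, c_3^\tau,\dots$ of Definition \ref{defn:maps}.
\end{thm}

\begin{proof}
We must show that $D^2=0$. Apply $D$ to (\ref{eq:star}):
\begin{align*}
D(t*v)&=(Dt)*v+(-1)^{|t|}\bigl(t\,\Phi(dv)+t\cdot\tau(dv)\bigr)\\
&=(Dt)*v+(-1)^{|t|}\,t*dv.
\end{align*}
The first line uses $D\bar v=\Phi(dv)$, Lemma \ref{lem:leibniz} and the Maurer Cartan equation (\ref{eq:MC}). The second is Lemma \ref{lem:lie} for the Lie element $dv$.

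It follows by induction on word length that $D\Phi=\Phi d$. Indeed, both sides vanish on $1$, and if they agree on $a$, then taking $t=\Phi(a)$ gives
$$D\Phi(av)=\Phi(da)*v+(-1)^{|a|}\Phi(a)*dv=\Phi(d(av)).$$
By Lemma \ref{lem:leibniz}, therefore,
$$D^2(v\otimes h)=(D^2\Phi(v))\cdot h=\Phi(d^2v)\cdot h=0.$$
The square of an odd derivation is a derivation, so $D^2=0$ on all of $\T$.
\end{proof}

\begin{remark}
If $H_*$ is cocommutative, the twisted structure is again $C_\infty$. In that case $[s,t]\cdot h=\sum(-1)^{|t||h'|}[s\cdot h',t\cdot h'']$, so $\Lie(V\otimes H_*)$ is stable under $H_*$. For Lie elements $a$ and $b$, Lemma \ref{lem:lie} gives
$$\Phi([a,b])=[\Phi(a),\Phi(b)]+\Phi(a)\cdot\tau(b)-(-1)^{|a||b|}\Phi(b)\cdot\tau(a).$$
By induction $\Phi(\Lie(V))\subset\Lie(V\otimes H_*)$, and so (\ref{eq:D}) is a Lie element.
\end{remark}

\subsection{The $A_\infty$ coalgebra $C_*\otimes_\tau H_*$ using the bracket and conjugation actions}

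Let $K_*$ be a module coalgebra over $H_*$, that is, a counital dg coalgebra with a left action $H_*\otimes K_*\rightarrow K_*$ which is a map of dg coalgebras. Taking $h=k\in K_*$ in (\ref{eq:diagonal}) defines a pairing $\T\otimes K_*\rightarrow T(V\otimes K_*)$. Since the action is a coalgebra map, $(t\cdot g)\cdot k=t\cdot(gk)$ for $g\in H_*$. Let $D_K$ be the derivation of $T(V\otimes K_*)$ with
$$D_K(v\otimes k)=\Phi(dv)\cdot k+(-1)^{|v|}v\otimes\partial k.$$

\begin{prop}\label{prop:module}
The components of $D_K$ make $C_*\otimes K_*$ an $A_\infty$ coalgebra.
\end{prop}

\begin{proof}
The proof of Lemma \ref{lem:leibniz}, with $k$ in place of $h$, shows that $D_K(t\cdot k)=Dt\cdot k+(-1)^{|t|}t\cdot\partial k$. Hence $D_K^2(v\otimes k)=(D^2\bar v)\cdot k=0$.
\end{proof}

The bracket action of $p\in\Prim(H_*)$ on $H_*$ is $h\mapsto[p,h]$. To twist by it, one lets each $\tau(v)$ in Definition \ref{defn:maps} act in this way. Thus a tensor factor $\tau(v_1)\cdots\tau(v_r)h$ is replaced by
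$$(v_1\cdots v_r)\triangleright h=[\tau(v_1),[\,\cdots[\tau(v_r),h]\cdots]].$$

\begin{thm}\label{thm:conj}
Under the hypotheses of Theorem \ref{thm:main}, the maps formed with the bracket action in place of left multiplication make $C_*\otimes H_*$ an $A_\infty$ coalgebra. If $H_*$ is a dg Hopf algebra, so do the maps formed with the conjugation action.
\end{thm}

\begin{proof}
Since $dV$ consists of primitives, $(T(V),d)$ is a dg bialgebra. The inclusion $V\rightarrow T(V)$ is a twisting cochain with primitive values. The maps in question are those of Proposition \ref{prop:module} for this twisting cochain and the action $\triangleright$ of $T(V)$ on $H_*$.

It remains to see that $\triangleright$ is a map of dg coalgebras, and this can be checked on the generators $v\in V$. Since $\tau(v)$ is primitive, $[\tau(v),-]$ is a coderivation with image in $\ker\epsilon$. By the Jacobi identity, $a\triangleright h=[\tau(a),h]$ for every $a\in\Lie(V)$. So (\ref{eq:MC}) gives $\partial(v\triangleright h)=dv\triangleright h+(-1)^{|v|}v\triangleright\partial h$, as required.

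An antipode $S$ sends a primitive $p$ to $-p$. Conjugation by $p$ therefore sends $h$ to $\sum(-1)^{|p''||h|}p'hS(p'')=[p,h]$, and the two actions define the same maps.
\end{proof}

\subsection{Completed Tensor Products}\label{subsection:completed}

Now allow $dv$ to be an infinite sum in $\widehat T(V)=\prod_nV^{\otimes n}$, with each $c_n(v)\in\Lie(V)$. The Maurer Cartan equation then needs a notion of convergence. Suppose $H_*$ is complete for a filtration by subcomplexes $H_*=F^0\supset F^1\supset\cdots$, that the product and the coproduct $H_*\rightarrow H_*\widehat\otimes H_*$ respect the filtration, and that $\tau(V)\subset F^1\subset\ker\epsilon$. This includes the case $H_*=\widehat T(H_*(M)[-1])$ of \cite{M}, filtered by word length.

Say that $(v_1\otimes h_1)\cdots(v_n\otimes h_n)$ has weight at least $n+\sum r_i$ when $h_i\in F^{r_i}$, and replace $\T$ by its completion $\prod_n(V\otimes H_*)^{\widehat\otimes n}$. Each operator (\ref{eq:star}) raises weight, so $*$ and $\Phi$ extend continuously to $\widehat T(V)$, as does $\tau$. The derivation $D$ does not lower weight, so it is continuous. Lemmas \ref{lem:leibniz} and \ref{lem:lie} hold as before, and the latter applies to $dv$ by summing over the $c_n(v)$. The induction gives $D\Phi=\Phi d$ on $T(V)$, hence on $\widehat T(V)$, and $D^2=0$ follows. For Theorem \ref{thm:conj}, take the acting bialgebra to be $\widehat T(V)$, whose action $\triangleright$ respects the filtrations. Thus both theorems hold with completed tensor products.

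\subsection{Addendum on the Original Formulas}\label{subsection:addendum}

In \cite[Section 3.3]{M}, the contribution of $c_N$ to $c_n^\tau$ is obtained by applying $\tau$ to the last $N-n$ letters, bracketing the values, multiplying the result into $h$, and taking the iterated coproduct. With the bracket replaced by the ordered product, a word $v_1\cdots v_N$ contributes
$$(\bar v_1\cdots\bar v_n)\cdot\bigl(\tau(v_{n+1})\cdots\tau(v_N)h\bigr).$$
This is the term of (\ref{eq:D}) in which the first $n$ letters are kept. There are no other terms when $n=1$ or when $C_*$ is strict. In general there are, beginning with the third term of (\ref{eq:three}). We show that neither of our two changes can be dropped.

Let $V$ have basis $x,y,z,\alpha,\beta,\gamma$, in degrees $2,2,2,5,7,8$. Put $dx=dy=dz=0$ and
$$d\alpha=[y,z],\qquad d\beta=[x,[y,z]]=xyz-xzy-yzx+zyx,\qquad d\gamma=[x,\alpha]-\beta.$$
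Then $d^2=0$, so this is a $C_\infty$ coalgebra. Let $H_*=\Q[p]$, with $p$ primitive of degree $2$ and $\partial=0$. Since $H_*$ is commutative, any $\tau$ which sends $x,y,z$ to multiples of $p$ and kills $\alpha,\beta,\gamma$ is a twisting cochain. Write $\dot v=v\otimes p$.

\begin{ex}[The interior terms are needed]
Let $\tau(z)=p$, and let $\tau$ vanish on the other basis elements. No word in $dV$ contains $z$ twice. So all terms with two or more values of $\tau$ vanish, whether these are multiplied or bracketed. The maps of \cite{M} assemble into a derivation $D'$ which kills $\bar x,\bar y,\bar z$ and has
$$D'\bar\alpha=[\bar y,\bar z]+\dot y,\qquad D'\bar\beta=[\bar x,[\bar y,\bar z]]+\dot x\bar y+\bar x\dot y,\qquad D'\bar\gamma=[\bar x,\bar\alpha]-\bar\beta.$$
Therefore
$$(D')^2\bar\gamma=(\bar x\dot y-\dot y\bar x)-(\dot x\bar y+\bar x\dot y)=-\dot x\bar y-\dot y\bar x\neq 0.$$
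The tensor $\dot x\bar y$ arises only once, so no change of sign convention removes it. In our $D\bar\beta$, the words $-xzy$ and $-yzx$ contribute the further terms $-\dot x\bar y-\dot y\bar x$, and $D^2\bar\gamma=0$.

The failure also occurs with $c_1=0$. Adjoin a cycle $q$ of degree $2$ with $\tau(q)=0$, give $\gamma$ degree $10$, and put $d\gamma=[[x,\alpha]-\beta,q]$. Then $(D')^2\bar\gamma=-[\dot x\bar y+\dot y\bar x,\bar q]\neq 0$.
\end{ex}

\begin{ex}[The ordered product is needed]
In the six dimensional coalgebra, let $\tau(x)=\tau(z)=p$ and $\tau(y)=0$. By (\ref{eq:differential}),
$$\partial_\tau\bar\gamma=-\dot\alpha-\bar\beta,\qquad \partial_\tau\dot\alpha=y\otimes p^2,\qquad \partial_\tau\bar\beta=-y\otimes p^2.$$
If the values of $\tau$ are bracketed instead, the first two formulas are unchanged. The third becomes zero, because $H_*$ is commutative. The square of the resulting operator sends $\bar\gamma$ to $-y\otimes p^2\neq 0$.
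\end{ex}

\end{document}
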